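\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sn}{sn}
\def\K{\mathbb{K}}
\def\Kb{\overline{\K}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\calO{\mathcal{O}}
\def\calH{\mathcal{H}}
\def\der{\mathrm{der}}
\renewcommand{\L}{\mathbb{L}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{When does a conjugacy class of a reductive group contain a rational point?}
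\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a quasi-split reductive group with simply connected derived group over an arbitrary field $\K$.
We prove that every conjugacy class of $G$ that is defined over $\K$ contains an element of $G(\K)$.
By work of Steinberg and Kottwitz, this was known for semisimple classes over perfect fields and for all classes in characteristic $0$.
Our contribution is the general case, in which rational elements need not have a rational Jordan decomposition.
We deduce that a conjugacy class of any quasi-split reductive group has a rational point as soon as it has one in at least one inner form,
and that an analogue of the rational canonical form exists for every simply connected Chevalley group.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Throughout, $\K$ is a field of characteristic $p\geq 0$, with separable and algebraic closures $\K_s\subset\Kb$,
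and $\Gamma:=\Gal(\K_s/\K)=\Aut(\Kb/\K)$. Reductive groups are connected unless the contrary is stated.
Centres, stabilizers and fixed loci are taken in the sense of schemes, and torsors in the sense of the flat topology.
We write $G_\der$ for the derived group of $G$, and $\pi_1(G_\der)$ for the kernel of its simply connected cover.
Simple roots are numbered as in Bourbaki.

\begin{Def}
A \textbf{class} of a reductive $\K$-group $G$ is a conjugacy class $C$ of $G(\Kb)$.
It is \textbf{defined over $\K$} when it is the set of $\Kb$-points of a geometrically reduced, locally closed $\K$-subscheme of $G$, still denoted by $C$.
This holds if and only if $C$ is stable under $\Gamma$ and meets $G(\K_s)$.
\end{Def}

The class of an element of $G(\K)$ is defined over $\K$. For $\GL_n$ the converse is true, thanks to the rational canonical form.
Similar phenomena occur in the other classical groups. After the work of Wall \cite{Wall} and Milnor \cite{Milnor},
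de Seguins Pazzis \cite{dSP} determined the matrices that belong to at least one orthogonal or symplectic group over any field, imperfect fields of characteristic $2$ included.
His criteria involve only the Jordan form over $\Kb$: whenever a suitable form exists over $\Kb$, one exists over $\K$.
The general problem behind such statements is the following one.
\begin{center}
\emph{Does a class that is defined over $\K$ contain an element of $G(\K)$?}
\end{center}

For finite fields the answer is positive by Lang's theorem. In general, one has to assume that $G$ is quasi-split and that $G_\der$ is simply connected.
Under these assumptions, Steinberg \cite[Theorem 1.7]{St65} gave a positive answer for the semisimple classes of semisimple groups over perfect fields.
Kottwitz \cite[\S 4]{Kottwitz} extended it to reductive groups, and to all classes when $p=0$.
This result underlies the transfer of conjugacy classes to quasi-split groups in the theory of the trace formula.
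Over imperfect fields, regular semisimple classes were treated by Borel and Springer \cite{BS} and, for reductive groups, by Hamacher and Kim \cite[Theorem A.1.1]{HK};
see also \cite{Jiang} for the use of such results in base change over function fields.
We know of no earlier result that covers arbitrary classes over an infinite field of positive characteristic.

The main difficulty is already visible in $\GL_p$. Let $a\in\K\smallsetminus\K^p$ and $s:=a^{1/p}$, and let $u$ be a unipotent matrix.
The class of $su$ is always stable under $\Gamma$, but it is defined over $\K$ only when $u$ has a single Jordan block.
It then contains the companion matrix of $x^p-a$, whose semisimple part is not rational.
So one cannot, as in characteristic $0$, look for a rational semisimple part first and a rational unipotent part afterwards.

\subsection{Main results}

\begin{theo}\label{main}
Let $G$ be a quasi-split reductive group over an arbitrary field $\K$, and assume that $G_\der$ is simply connected.
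Then every class of $G$ that is defined over $\K$ contains an element of $G(\K)$.
\end{theo}

To state the result for other groups, recall that a \textbf{$z$-extension} of $G$ is a central extension $\widetilde G$ of $G$ by a quasi-trivial torus
such that $\widetilde G_\der$ is simply connected. An inner form $G'$ of $G$ is obtained by twisting the action of $\Gamma$ by inner automorphisms,
so that $G$ and $G'$ have the same classes.

\begin{theo}\label{inner}
Let $G$ be any quasi-split reductive $\K$-group, $\widetilde G$ be a $z$-extension of $G$, and $C$ be a class of $G$.
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $C$ meets $G(\K)$.
\item $C$ meets $G'(\K)$ for at least one inner form $G'$ of $G$.
\item $C$ is the image of a class of $\widetilde G$ that is defined over $\K$.
\end{enumerate}
\end{theo}

Thus every rational element of every reductive group transfers to the quasi-split inner form. In terms of linear maps, this reads as follows.

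\begin{cor}\label{linear}
Let $\rho:G\to\GL_n$ be a representation of a quasi-split reductive $\K$-group, and $\rho':G'\to\GL_n$ be its twist by a $G$-torsor.
Then every matrix of $\rho'(G'(\K))$ is similar over $\K$ to a matrix of $\rho(G(\K))$.
\end{cor}

For instance, over any field, a linear map is an automorphism for at least one structure of Albert algebra
if and only if it is an automorphism for a structure of split Albert algebra.

The next theorem requires Theorem \ref{main} for function fields, hence for imperfect fields, even if one is only interested in $\K=\F_p$.
It applies in particular to simply connected Chevalley groups over prime fields.

\begin{theo}\label{canonical}
Let $G$ be as in Theorem \ref{main}, with $\K$ perfect. There is a finite union $\Sigma$ of locally closed $\K$-subvarieties of $G$ with the following property:
for every field extension $\L$ of $\K$, every class of $G_\L$ that is defined over $\L$ meets $\Sigma$ in exactly one point, and this point belongs to $G(\L)$.
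\end{theo}

For $\GL_n$, one may take for $\Sigma$ the set of all rational canonical forms. In general, our proof does not give an explicit $\Sigma$.

\paragraph{Structure of the paper:}
Section \ref{reductions} reduces Theorem \ref{main} to a statement on a unipotent class of a simple group, twisted by a torsor under the infinitesimal part of the centre.
Section \ref{split} proves this statement for all split groups at once, without any classification, by a fixed point argument for infinitesimal diagonalizable groups.
For non-split groups, only distinguished classes have to be considered. Most of them are handled in Section \ref{regular}.
The remaining ones occur in type $E_6$ with $p=3$ (Section \ref{E6}) and in type $D_n$ with $p=2$ (Section \ref{Dn}).
The other results stated above are derived in Section \ref{consequences}.

\section{Reduction to twisted unipotent classes}\label{reductions}

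By the theorems of Kottwitz and Lang, we may and do assume, until the end of Section \ref{Dn}, that $p>0$ and that $\K$ is infinite.
Then the rational points of a $\K$-torus are dense in it.

\subsection{Two preliminary lemmas}

Let $G$ be as in Theorem \ref{main}, let $T$ be a maximal $\K$-torus of a Borel $\K$-subgroup, and let $W$ be the Weyl group.
The following lemma is due to Kottwitz \cite{Kottwitz}, Gille \cite{Gille} and Raghunathan \cite{Raghu}.

\begin{lemme}\label{tori}
Let $\gamma\mapsto\gamma^*=w_\gamma\gamma$ be a continuous action of $\Gamma$ on the character group of $T$, with $w_\gamma\in W$.
Then there is $x\in G(\K_s)$ such that, for every $\gamma\in\Gamma$, the element $x^{-1}\gamma(x)$ normalizes $T$ and represents $w_\gamma$.
\end{lemme}

\begin{proof}
The twisted torus has a $\K$-point that is regular and has trivial stabilizer in $W$.
This is an element $t\in T(\K_s)$ with $w_\gamma\gamma(t)=t$ for all $\gamma$, so its class is defined over $\K$.
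By \cite[Theorem A.1.1]{HK} this class contains an element of $G(\K)$. As the centralizer $T$ of $t$ is smooth, that element is $xtx^{-1}$ with $x\in G(\K_s)$.
Then $x^{-1}\gamma(x)$ conjugates $\gamma(t)$ into $t$, and the result follows.
\end{proof}

The torus $xTx^{-1}$ is defined over $\K$, and $\Gamma$ acts on its characters through the $\gamma^*$.
Consequently, if $L\supset T$ is a reductive subgroup of $G_{\K_s}$ and if all the $\gamma^*$ preserve a base of its root system,
then $xLx^{-1}$ is a quasi-split $\K$-subgroup of $G$.

\begin{lemme}\label{pi1}
Let $s\in T(\Kb)$ and $L:=Z_G(s)$. Then $\pi_1(L_\der)$ has order prime to $p$.
\end{lemme}

\begin{proof}
This is classical. We may assume that $G$ is almost simple and simply connected, with coroot lattice $Y$.
The order in question is that of the torsion subgroup of $Y/\Z\Phi_s^\vee$, where $\Phi_s$ is the set of roots that are trivial on $s$.
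Torsion points are dense in a smooth diagonalizable group, so we may assume that $s$ has finite order.
It is then represented by a vector $v\in Y\otimes\Z_{(p)}$, which we may take in the closed fundamental alcove.

Let $\alpha_0=-\theta$ be the lowest root, and write $\sum_{i\geq 0}h_i\alpha_i=0$ and $\sum_{i\geq 0}h_i^\vee\alpha_i^\vee=0$ with $h_0=h_0^\vee=1$.
Then $h_i^\vee$ divides $h_i$. Set $v_0:=1-\theta(v)$ and $v_i:=\alpha_i(v)$ for $i>0$.
The $\alpha_i$ with $v_i=0$ form a base of $\Phi_s$, so our torsion group has order $\gcd\{h_i^\vee: v_i\neq 0\}$.
Since $\sum h_iv_i=1$ in $\Z_{(p)}$, there is an index $i$ such that $v_i\neq 0$ and $p\nmid h_i$.
\end{proof}

\subsection{Making the semisimple part central}

\begin{prop}\label{central}
Let $L$ be a quasi-split reductive $\K$-group such that $\pi_1(L_\der)$ has order prime to $p$.
Let $C$ be a class of $L$ that is defined over $\K$ and whose elements have a central semisimple part. Then $C(\K)\neq\emptyset$.
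\end{prop}

Let us show that this implies Theorem \ref{main}; the idea of passing to a quasi-split centralizer comes from \cite{Kottwitz}.
Choose $g\in C(\K_s)$, with Jordan decomposition $g=su$ over $\Kb$, and a power $q$ of $p$ such that $u^q=1$.
Then $t:=g^q=s^q$ is a semisimple element of $G(\K_s)$, and after a conjugation in $G(\K_s)$ we may assume that $t\in T$.
The elements $s$ and $t$ generate the same closed subgroup, so they have the same centralizer $L$.
By Steinberg's theorem \cite[\S 8]{St68}, $L$ is connected and its Weyl group is the stabilizer of $s$ in $W$.

For $\gamma\in\Gamma$, the element $\gamma(s)$ is conjugate to $s$.
Hence there is a unique $w_\gamma\in W$ such that $w_\gamma\gamma$ fixes $s$ and preserves a given base of the root system of $L$.
By uniqueness, $\gamma\mapsto w_\gamma\gamma$ is a continuous action. Take $x$ as in Lemma \ref{tori}.
Then $L':=xLx^{-1}$ is a quasi-split $\K$-group, and $s':=xsx^{-1}$ is fixed by $\Gamma$.
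The elements of $C$ with semisimple part $s'$ form one class $C'$ of $L'$. It is stable under $\Gamma$ and contains $xgx^{-1}\in L'(\K_s)$.
By Lemma \ref{pi1}, Proposition \ref{central} applies to $C'$, and therefore $C(\K)\neq\emptyset$.

\subsection{Twisting by the infinitesimal centre}

Let $H$ be a quasi-split, simply connected, semisimple $\K$-group.
From now on, $T$ is a maximal $\K$-torus of a Borel $\K$-subgroup of $H$, and $W$ and $\Delta$ are the Weyl group and the set of simple roots.
The torus $T$ is quasi-trivial, so $H^1(\K,T)=0$. The identity component $Z^\circ$ of the centre of $H$ is an infinitesimal group.

\begin{Def}
Let $\xi$ be a $Z^\circ$-torsor over $\K$, and $X$ be a subscheme of $H$ that is stable under translation by $Z^\circ$.
The \textbf{twist} of $X$ is $X_\xi:=\xi\times^{Z^\circ}X$.
\end{Def}

The group $H$ acts on $H_\xi$ by conjugation. Since $\xi$ has exactly one $\Kb$-point, we may identify $H_\xi(\Kb)$ with $H(\Kb)$, compatibly with conjugation and with the action of $\Gamma$.
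The points over $\K$ and over $\K_s$ are not the same, however. For example, if $H=\SL_p$ and $\xi$ is given by $z^p=a$, then $H_\xi$ is the variety of matrices with determinant $a$.
Note that $T_\xi$ is a $T$-torsor, so that $T_\xi(\K)\neq\emptyset$.

\begin{prop}\label{simple}
Assume that $H$ is absolutely almost simple. Let $\calO$ be a unipotent class of $H$, and assume that the corresponding subset $C$ of $H_\xi(\Kb)$ is defined over $\K$.
Then $C(\K)\neq\emptyset$.
\end{prop}

\begin{lemme}\label{implication}
If Proposition \ref{simple} holds whenever $\dim H\leq N$, over all infinite fields of characteristic $p$, then Proposition \ref{central} holds whenever $\dim L_\der\leq N$.
\end{lemme}

\begin{proof}
Let $H$ be the simply connected cover of $L_\der$. The map $H\to L_\der$ is \'etale, so $Z^\circ$ embeds into the centre $Z(L)$,
and $Z(L)/Z^\circ\to L/L_\der$ is an \'etale isogeny.
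Let $s\in Z(L)(\Kb)$ be the common semisimple part of the elements of $C$; it is fixed by $\Gamma$.
Its image in $L/L_\der$ is also the image of a point of $C(\K_s)$. Hence its image in $Z(L)/Z^\circ$ is separable over $\K$, and therefore rational.
The fibre $\xi\subset Z(L)$ over this point is a $Z^\circ$-torsor, and multiplication defines an \'etale cover $H_\xi\to sL_\der$.
A unique unipotent class $\calO$ of $H$ gives a subset $C_1$ of $H_\xi(\Kb)$ that is mapped onto $C$.
This subset is stable under $\Gamma$, and it has a $\K_s$-point because the cover is \'etale. It suffices to find a $\K$-point in $C_1$.

Write $H=\prod_i R_{\K_i/\K}(H_i)$, with $\K_i/\K$ finite and separable and $H_i$ absolutely almost simple.
By Shapiro's lemma, $\xi=\prod_i R_{\K_i/\K}(\xi_i)$. Accordingly, $C_1$ is a product of Weil restrictions of classes in the $(H_i)_{\xi_i}$, defined over the $\K_i$.
Proposition \ref{simple} applies to each of them.
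\end{proof}

We prove Proposition \ref{simple} by induction on $\dim H$. \emph{Its notation and assumptions are in force until the end of Section \ref{Dn}},
and we may use Proposition \ref{central} when $\dim L_\der<\dim H$.
Unipotent classes are finite in number and come from $\overline{\F}_p$. Hence $\calO$ has a $\K_s$-point, and it is defined over $\K$.

\begin{lemme}\label{fixed}
Let $S$ be a smooth $\K$-subgroup of a maximal $\K$-torus of $H$, and set $L:=Z_H(S)^\circ$.
Assume that $L$ is quasi-split and different from $H$, that $\pi_1(L_\der)$ has order prime to $p$,
and that $\calO$ contains a $\Gamma$-stable unipotent class $\calO_L$ of $L$. Then $C(\K)\neq\emptyset$.
\end{lemme}

\begin{proof}
Since $C$ is smooth and $S$ is linearly reductive, the fixed locus $C^S$ is smooth \cite[A.8.10]{CGP}, and the orbits of $L$ are open in it \cite{Richardson}.
So the subset $C_L$ of $L_\xi(\Kb)$ that corresponds to $\calO_L$ has a $\K_s$-point, and it is defined over $\K$.
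As $H^1(\K,T)=0$, the torsor $\xi$ is isomorphic to a fibre of $T\to T/Z^\circ$. This embeds $L_\xi$ into the quasi-split group $T\times^{Z^\circ}L$, whose derived group is $L_\der$.
In that group, $C_L$ is a class with central semisimple part, and the induction hypothesis applies.
\end{proof}

\subsection{Non-split groups and distinguished classes}\label{distinguished}

Assume that $H$ is not split. Then it has type $A_n$, $D_n$ or $E_6$, and $\Gamma$ acts on $\Delta$ through a non-trivial group $\overline\Gamma$.
A unipotent element of a reductive group is \textbf{distinguished} when it centralizes no non-central torus.
We need the following facts, for which we refer to \cite[Chapters 3 and 6, and Table 22.1.3]{LS}; see also \cite{KST}.
\begin{enumerate}[(U1)]
\item In type $A_n$, the only distinguished class is the regular one.
\item In type $D_n$, a distinguished class is determined, among the distinguished classes, by its Jordan form on the natural module $V$. There are two such classes if $n=4$.
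If $p\neq 2$, they correspond bijectively, as Richardson classes, to the distinguished standard parabolic subgroups.
If $p=2$, each of them is the set of all elements for which $V=V(2a_1)\perp\cdots\perp V(2a_r)$, for given $a_1,\dots,a_r$ with $r$ even.
Here $V(2a)$ stands for a non-degenerate subspace of dimension $2a$ on which the element has one Jordan block.
For $n=4$, the regular class is $V(6)\perp V(2)$ and the other one is $V(4)\perp V(4)$.
\item In type $E_6$, the distinguished classes are $E_6$, $E_6(a_1)$ and $E_6(a_3)$, whatever $p$ is. They are the only unipotent classes of respective dimensions $72$, $70$ and $66$.
If $p=3$, the centralizer of an element of $E_6(a_3)$ has two connected components.
\end{enumerate}

\begin{lemme}\label{levi}
If $H$ is not split and $\calO$ is not distinguished, then $C(\K)\neq\emptyset$.
\end{lemme}

\begin{proof}
Take $u\in\calO$ and a maximal torus $S$ of its centralizer. Then $u$ is distinguished in the proper Levi subgroup $L:=Z_H(S)$, and the conjugacy class of $L$ depends only on $\calO$.
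So we may assume that $L$ is the standard Levi subgroup attached to some $J\subsetneq\Delta$, and the $W$-orbit of its root system $\Phi_J$ is stable under $\overline\Gamma$.
We claim that some section of $W\rtimes\overline\Gamma\to\overline\Gamma$ preserves a base of some conjugate of $\Phi_J$.
\begin{itemize}
\item In types $A_n$ and $E_6$, we have $-1\notin W$ and $W\rtimes\overline\Gamma=\pm W$.
We use the involution $-w_J$, where $w_J$ is the longest element of the Weyl group of $\Phi_J$.
\item In type $D_n$ with $|\overline\Gamma|=2$, the group $W\rtimes\overline\Gamma$ consists of all signed permutations of $\varepsilon_1,\dots,\varepsilon_n$.
If $J$ is stable under $\overline\Gamma$, there is nothing to do. Otherwise, we may assume that $\alpha_{n-1}\in J$ and $\alpha_n\notin J$.
Then $\Phi_J$ consists of the $\varepsilon_i-\varepsilon_j$ with $i$ and $j$ in the same block of a partition of $\{1,\dots,n\}$ into intervals.
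A signed permutation that preserves $\Phi_J$ has constant sign on each block. One of them lies outside $W$, so some block has odd size.
We use the involution that reverses this block and changes all its signs.
\item In type $D_4$ with $3$ dividing $|\overline\Gamma|$, the three orbits of type $2A_1$ are permuted cyclically, and so are the three orbits of type $A_3$.
The remaining ones have the $\overline\Gamma$-stable bases $\emptyset$, $\{\alpha_2\}$, $\{\alpha_1,\alpha_3,\alpha_4\}$ and $\{\alpha_2,\alpha_1+\alpha_2+\alpha_3+\alpha_4\}$.
\end{itemize}
By Lemma \ref{tori}, we may now replace $u$ and $L$ by conjugates so that $L$ is a quasi-split $\K$-subgroup.
It is the centralizer of its maximal central torus, and $L_\der$ is simply connected.
At most one of its simple factors is not of type $A$, and such a factor has type $D$.
By (U1) and (U2), every distinguished class of $L$ is then stable under $\Gamma$ (the two classes of a factor of type $D_4$ have different dimensions).
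Lemma \ref{fixed} applies.
\end{proof}

It remains to prove Proposition \ref{simple} in the following cases:
\begin{enumerate}[(a)]
\item $H$ is split.
\item $H$ is not split and $\calO$ is regular.
\item $H$ is not split, $\calO$ is distinguished, and either $H$ has type $D_n$ and $p\neq 2$, or $H$ has type $E_6$ and $p\neq 3$.
\item $H$ is not split and has type $E_6$, $p=3$, and $\calO$ is $E_6(a_1)$ or $E_6(a_3)$.
\item $H$ has type $D_n$, $p=2$, $|\overline\Gamma|=2$, and $\calO$ is distinguished.
\item $H$ has type $D_4$, $p=2$, $|\overline\Gamma|\in\{3,6\}$, and $\calO$ is $V(4)\perp V(4)$.
\end{enumerate}

\section{The case of split groups}\label{split}

Here $H$ and $T$ are split, so they come from $\F_p$. Set $\F:=\overline{\F}_p$.

Let $A\subset Z^\circ$ be the stabilizer of the subscheme $\calO$ for the action by translation, and let $\eta\subset\xi$ be the transporter of $\calO$ onto $C$.
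Both are closed subschemes: as $Z^\circ$ is infinitesimal, they do not change if $\calO$ and $C$ are replaced by their closures.
Since $\eta(\Kb)\neq\emptyset$, the scheme $\eta$ is an $A$-torsor, and
$$C=\eta\times^A\calO.$$
The group $T\times A$ acts on $\calO$ by $(t,z)\cdot u:=z\,tut^{-1}$. It is split diagonalizable, so it comes from $\F_p$, together with all its subgroup schemes.

\begin{prop}\label{fixedpoint}
There are an element $u\in H(\F_p)\cap\calO$ and a subgroup scheme $M$ of $T\times A$ such that $M$ fixes $u$ and the projection $M\to A$ is surjective.
\end{prop}

This settles case (a). Indeed, a split diagonalizable group with character group $\Lambda$ has first cohomology group $\Ext^1_\Z(\Lambda,\K^\times)$, functorially in $\Lambda$.
As $\Ext^2_\Z=0$, the map $H^1(\K,M)\to H^1(\K,A)$ is onto. Lift $\eta$ to an $M$-torsor $\eta'$.
The $T$-torsor induced by $\eta'$ is trivial, so $\eta'\times^M\calO\simeq\eta\times^A\calO=C$. The left-hand side contains the rational point $\eta'\times^M\{u\}$.

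The rest of this section takes place over $\F$.

\subsection{Unipotent classes in disconnected subgroups}

\begin{lemme}\label{coset}
Let $w\in W$ have order a power of $p$, with representative $\dot w$.
The unipotent elements of $T\dot w$ form a single $T$-conjugacy class, which is a coset of the torus $(1-w)T$.
\end{lemme}

\begin{proof}
The semisimple part of an element of $T\dot w$ lies in $T$, so its unipotent part $\tau$ lies in $T\dot w$.
Let $T_0$ be the maximal subtorus of $T$ fixed by $w$. Since $T=(1-w)T\cdot T_0$, every element of $T\dot w$ is $T$-conjugate to some $t\tau$ with $t\in T_0$.
This product is a Jordan decomposition, so it is unipotent only if $t=1$.
\end{proof}

Let $R^+$ be a smooth closed subgroup of $H$ that contains $T$ and whose identity component $R$ is reductive.
Every connected component of $R^+$ has the form $D=R\dot w$, where $w\in W$ preserves a given Borel subgroup $B=TU$ of $R$.
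We use two theorems of Spaltenstein \cite[I.4.1 and II.10.15]{Spa}, valid in every characteristic.
First, the unipotent elements of $D$ form finitely many $R$-classes. Secondly, for such an element $u$,
\begin{equation}\label{dimformula}
\dim Z_R(u)=\dim T^w+2\dim\mathcal{B}_u,
\end{equation}
where $\mathcal{B}_u$ is the variety of the Borel subgroups of $R$ that are normalized by $u$.

\begin{lemme}\label{frobenius}
Every unipotent $R$-class in $R^+$ contains an element of $H(\F_p)$.
\end{lemme}

\begin{proof}
We use Steinberg's variety of triples \cite{St76}. Let $\calO'$ be such a class, contained in $D=R\dot w$; then the order of $w$ is a power of $p$.
The Frobenius endomorphism of $H$ preserves $T$ and the root subgroups, and acts trivially on $W$. Hence it preserves $R$, $B$ and $D$.

Let $X$ be the variety of triples $(u,B_1,B_2)$, where $u\in D$ is unipotent and $B_1,B_2\in\mathcal{B}_u$.
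The relative position $y$ of $B_1$ and $B_2$ is an element of the Weyl group of $R$ that commutes with $w$. This gives a partition of $X$ into Frobenius-stable pieces $X_y$.
The elements of $D$ that normalize both $B$ and ${}^yB$ are the products $nv$ with $n\in T\dot w$ and $v\in U\cap{}^yU$, and $nv$ is unipotent if and only if $n$ is.
By Lemma \ref{coset}, each $X_y$ is therefore irreducible, of dimension
$$\dim R/(B\cap{}^yB)+\dim(U\cap{}^yU)+\dim(1-w)T=\dim R-\dim T^w.$$
By \eqref{dimformula}, the triples with $u\in\calO'$ form a set of that same dimension. So they contain a dense open subset of some $X_y$.
The same is then true for the image of $\calO'$ under Frobenius, which must be $\calO'$. Lang's theorem now gives a Frobenius-fixed element in $\calO'$.
\end{proof}

\subsection{Proof of Proposition \ref{fixedpoint}}

The stabilizers in $T\times A$ of the points of $\calO$ are finite in number, as one sees by embedding $H$ equivariantly into a representation of $T\times A$.
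So we may choose a connected subgroup scheme $M\subset T\times A$ that is maximal subject to $\calO^M\neq\emptyset$.

Let $M_T$ be the image of $M$ in $T$, and set $R:=Z_H(M_T)^\circ$. This group is reductive \cite[A.8.12]{CGP}, and $M$ is central in $R\times A$.
Let $R^+$ be the reduced inverse image in $H$ of the centralizer of $M_T$ in the adjoint group; its identity component is $R$.
The fixed locus $\calO^M$ is smooth, and its points are unipotent elements of $R^+$. Hence it is a finite union of $R$-classes, and one of them, say $\calO'$, is open in it.
By Lemma \ref{frobenius}, we may choose $u\in\calO'\cap H(\F_p)$. It only remains to show that $M\to A$ is onto.

The group $A$ acts on $\calO^M$. Being infinitesimal, it preserves the open subscheme $\calO'$.
Let $E$ be the stabilizer of $u$ in $R\times A$. The orbit map $R\to\calO'$ is faithfully flat, so $E\to A$ is onto; as $A$ is connected, so is $E^\circ\to A$.
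Note that $M$ is a central subgroup of $E^\circ$.

Assume that $M\to A$ is not onto. Then the connected group scheme $E^\circ/M$ has a non-trivial diagonalizable quotient, so it is not unipotent.
Therefore it contains a copy of $\mu_p$ \cite[XVII, \S 4]{SGA3}.
The inverse image $M'\subset E^\circ$ of this copy is connected, and it is diagonalizable, being an extension of $\mu_p$ by $M$ \cite[XVII, 7.1.1]{SGA3}.
The image of $M'$ in $R$ is central in its own connected centralizer, which is reductive, so this image lies in a torus of $R$.
Hence some conjugate of $M'$ under $R$ lies in $T\times A$. This conjugate contains $M$ strictly and fixes a conjugate of $u$, which contradicts the maximality of $M$.
Proposition \ref{fixedpoint} is proved.

\section{The case of regular classes and of Richardson classes}\label{regular}

\subsection{Regular classes outside of type $A_{2m}$}

Assume that $\calO$ is regular and that $H$ does not have type $A_{2m}$. Then two distinct simple roots in the same $\Gamma$-orbit are orthogonal.
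Order $\Delta$ so that each orbit is an interval, and let $\dot s_i$ be the representatives of the simple reflections given by a $\Gamma$-stable pinning.
Steinberg's section $N:=\prod_i U_{\alpha_i}\dot s_i$ is defined over $\K$.

Choose $t\in T_\xi(\K)$. Then $tN$ is a $\K$-subvariety of $H_\xi$. Over $\Kb$, it is Steinberg's section for another choice of representatives.
By \cite[Theorems 1.4 and 7.9]{St65}, it consists of regular elements and is mapped isomorphically onto the affine quotient $H_\xi/\!/H$.
As $C$ is defined over $\K$, its image in that quotient is a rational point. The corresponding rational point of $tN$ belongs to $C$.

\subsection{Regular classes of odd unitary groups}

Let $H=\SU_n$ with $n=2m+1\geq 3$, relative to a separable quadratic extension $\L/\K$ with conjugation $c\mapsto\bar c$.
Let $U_1$ be the torus of the elements of norm $1$, and $q$ be the largest power of $p$ that divides $n$. Then $Z^\circ$ is the $q$-torsion of $U_1$.
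Since $q$ is odd and $H^1(\K,U_1)$ is killed by $2$, the torsor $\xi$ is given in $U_1$ by an equation $z^q=d$, with $d\in U_1(\K)$.
Thus $H_\xi$ is the variety of unitary maps with determinant $d^{n/q}$. Set $s:=d^{1/q}\in\Kb$.
We have to find a cyclic isometry with characteristic polynomial $f:=(x^q-d)^{n/q}=(x-s)^n$ in a hermitian space of Witt index $m$; all such spaces are similar.

We use the classical construction of forms on cyclic modules (compare \cite{Milnor} and \cite{dSP}).
Extend the conjugation to $V:=\L[x]/(f)$ by $\bar x:=x^{-1}$. The powers $x^{-m},\dots,x^m$ form a basis of $V$.
Given $c\in\L$, define an $\L$-linear form $\ell$ by
$$\ell(x^m):=c,\qquad \ell(x^{-m}):=\bar c,\qquad \ell(x^i):=0\quad\text{for } |i|<m.$$
Then $h(v,v'):=\ell(v\,\overline{v'})$ is a hermitian form for which multiplication by $x$ is an isometry, and $1,x,\dots,x^{m-1}$ span a totally isotropic subspace.
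The form $h$ is non-degenerate if $\ell$ does not vanish on the socle of $V\otimes_\L\Kb$.
This socle is spanned by $x^{-m}(x-s)^{2m}$, on which $\ell$ takes the value $c+s^{2m}\bar c$. A suitable choice of $c$ makes this value non-zero. Case (b) is now complete.

\subsection{Richardson classes}

In case (c), we have $Z^\circ=1$, so that $C=\calO$. This class is the Richardson class of a parabolic $\K$-subgroup $P$.
In type $D_n$, this follows from (U2), since the stability of $\calO$ under $\Gamma$ implies that of the associated standard parabolic subgroup.
In type $E_6$, it follows from (U3): the $\Gamma$-stable sets $\emptyset$, $\{\alpha_2\}$ and $\{\alpha_2,\alpha_3,\alpha_5\}$ define parabolic subgroups
whose Richardson classes have dimensions $72$, $70$ and $66$.
The unipotent radical of $P$ is an affine space over $\K$, in which $\calO$ cuts out a dense open subset. Hence $\calO(\K)\neq\emptyset$.

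\section{The case of type $E_6$ in characteristic $3$}\label{E6}

We deal with case (d). Let $\L$ be the quadratic extension that splits $H$, and $\theta$ be the highest root. Here $Z^\circ$ is the whole centre.

\subsection{The class $E_6(a_3)$}

By (U3), an element $u$ of this class commutes with an involution.
As $u$ is distinguished, the centralizer of this involution is semisimple, so it has type $A_5A_1$. Moreover $u$ is distinguished, hence regular, in this centralizer.
We may assume that the involution is the rational element $\theta^\vee(-1)$.
Its centralizer $L$ has the $\Gamma$-stable base $(\Delta\smallsetminus\{\alpha_2\})\cup\{-\theta\}$, and $\pi_1(L)$ has order $2$.
Lemma \ref{fixed} applies to the regular unipotent class of $L$.

\subsection{The class $E_6(a_1)$}

Remove the central node $\alpha_4$ from the extended Dynkin diagram. What remains is a base of a subgroup $R$ of type $A_2A_2A_2$.
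Let $\omega\in W$ be a rotation of order $3$ of the extended diagram, and $w_R$ be the longest element of the Weyl group of $R$.
The involution $-w_R$ commutes with $\omega$ and exchanges the two simple roots of each factor of $R$.

Apply Lemma \ref{tori} to the action of $\Gal(\L/\K)$ by $-w_R$. We obtain a conjugate $R'$ of $R$ with a Borel $\K$-subgroup $T'U'$,
such that $\omega$ is a $\Gamma$-invariant element of the Weyl group of $T'$.
By Lemma \ref{coset}, the unipotent elements of $T'\dot\omega$ form a coset $Y$ of the $\K$-torus $S:=(1-\omega)T'$.
This coset is stable under $\Gamma$. It has a $\K_s$-point, because $(H,T')$ comes from $\overline{\F}_3$ over $\K_s$. So $Y$ is an $S$-torsor over $\K$.

\begin{claim}
We have $Z^\circ\subset S$ and $H^1(\K,S)=0$.
\end{claim}

\begin{proof}
A weight $\lambda$ that is trivial on $S$ is fixed by $\omega$.
Its coordinates $\lambda_i$ in the basis of fundamental weights then satisfy $\lambda_1=\lambda_6$ and $\lambda_3=\lambda_5$.
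Hence $\lambda_1-\lambda_3+\lambda_5-\lambda_6\equiv 0\pmod 3$, which means that $\lambda$ lies in the root lattice. This proves that $Z^\circ\subset S$.

The group $H^1(\K,S)=H^1(\Gal(\L/\K),X_*(S)\otimes\L^\times)$ is killed by $2$, so it may be computed after tensoring with $\Z_{(2)}$.
The six simple coroots of $R'$ span a sublattice of index $3$ in $X_*(T')$, and $\Gal(\L/\K)$ permutes them freely.
Thus $X_*(T')\otimes\Z_{(2)}$ is a free module over the group ring. As $\omega$ has order $3$, the module $X_*(S)\otimes\Z_{(2)}$ is a direct summand of it. The cohomology group therefore vanishes.
\end{proof}

It follows that $Y_\xi$ is a trivial $S$-torsor. Choose $\tau\in Y_\xi(\K)$. Then $\tau U'$ is an affine space over $\K$ inside $H_\xi$, and the next claim finishes case (d).

\begin{claim}
Over $\Kb$, the elements $u$ of a dense open subset of $\tau U'$ belong to $E_6(a_1)$.
\end{claim}

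\begin{proof}
The unipotent element $\tau$ permutes the three factors of $R'$ cyclically, and $\tau^3=1$ because $\tau^3\in T'$.
Hence, for $u$ in a dense open subset of $\tau U'$, the element $u^3$ is regular unipotent in $R'$. In particular, $u$ has order $9$.

The restriction to $R'$ of a $27$-dimensional minuscule module is the direct sum of three modules, which $u$ permutes cyclically.
Each of them is a tensor product of two $3$-dimensional modules on which $u^3$ has one Jordan block, so it is free over $\langle u^3\rangle$.
The whole module is therefore free over $\langle u\rangle$, and every $u$-stable direct summand of it has dimension divisible by $9$.

For the maximal Levi subgroups, the weight spaces of the central torus have dimensions
$$(1,16,10),\quad (6,15,6),\quad (2,10,10,5)\quad\text{or}\quad (3,6,9,6,3).$$
Thus $u$ lies in no proper Levi subgroup, which means that it is distinguished.
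The eigenspaces of $\theta^\vee(-1)$ have dimensions $15$ and $12$, so $u$ is not in $E_6(a_3)$.
Regular unipotent elements have order $27$ \cite{Testerman}, so $u$ is not regular. We conclude by (U3).
\end{proof}

\section{The case of type $D_n$ in characteristic $2$}\label{Dn}

In this section $p=2$, and $Z^\circ$ is the whole centre, of order $4$.
We write $[b,c]$ for the quadratic form $bX^2+XY+cY^2$, and $\calH$ for the hyperbolic plane.
Recall that the Dickson invariant of an isometry $u$ of a non-degenerate quadratic space is $\rk(u-1)\bmod 2$.

\subsection{Groups that split over a quadratic extension}

In case (e), we have $H=\Spin(q)$ with $q=\calH^{n-1}\perp N$, where $N$ is the norm form of a separable quadratic extension $\L/\K$.
The following lemma extends to similitudes a construction of \cite[Section 6.1]{dSP}, where a single unipotent Jordan block is shown to preserve forms with any Arf invariant.

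\begin{lemme}\label{block}
Let $a\geq 1$, $\lambda\in\K^\times$ and $c\in\K$.
The form $\calH^{a-1}\perp[1,\lambda c^2]$ has a cyclic similitude with multiplier $\lambda$ and characteristic polynomial $(x^2+\lambda)^a$.
\end{lemme}

\begin{proof}
Set $V:=\K[x]/(x^2+\lambda)^a$ and $y:=x+\lambda x^{-1}$. Then $V$ is free over $\K[y]/(y^a)$ with basis $(1,x)$, and $x^2+yx+\lambda=0$.
For $v=v_0+v_1x$, the norm $\nu(v):=v_0^2+yv_0v_1+\lambda v_1^2$ is well defined modulo $y^{a+1}$, and $\nu(xv)=\lambda\nu(v)$.
Let $\ell$ be the linear form on $\K[y]/(y^{a+1})$ that maps $y^a$ to $1$, maps $y^{a-1}$ to $c$, and kills the lower powers.
Multiplication by $x$ multiplies the quadratic form $\ell\circ\nu$ by $\lambda$, and it remains to identify this form.

Write $v_0=\sum e_iy^i$ and $v_1=\sum f_iy^i$, with $0\leq i<a$. Set $f_{-1}:=0$ and $f_i^*:=f_{a-1-i}+cf_{a-2-i}$, and let $m:=\lfloor a/2\rfloor$. Then
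$$\ell(\nu(v))=\sum_{i=0}^{a-1}e_if_i^*+\epsilon\,(e_m^2+\lambda f_m^2),\qquad f_m=\sum_{j=0}^m c^jf^*_{a-1-m+j},$$
where $\epsilon=1$ if $a$ is even and $\epsilon=c$ if $a$ is odd. In the coordinates $(e_i,f_i^*)$, this is an orthogonal sum of $a$ planes, and those with $i\neq m$ are hyperbolic.
The plane with $i=m$ is $[1,\lambda c^2]$ if $a$ is even, and $[c,\lambda c]$ if $a$ is odd.
The latter is similar to $[1,\lambda c^2]$, and rescaling the form changes neither its similitudes nor its hyperbolic part.
\end{proof}

Let $\mu_2\subset Z^\circ$ be the kernel of $H\to\SO(q)$. The quotient $Z^\circ/\mu_2$ is the group of scalars in $\SO(q)$,
and $\xi/\mu_2$ is given by $z^2=\lambda$ for some $\lambda\in\K^\times$.
So $H_\xi$ is a $\mu_2$-torsor over the variety of the proper similitudes of $q$ with multiplier $\lambda$.
The fibre over a rational similitude $g$ has a class $\delta(g)\in\K^\times/\K^{\times 2}$, and
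$$\delta(gh)=\delta(g)\sn(h)\qquad\text{for all } h\in\SO(q)(\K),$$
where $\sn$ is the spinor norm. We need a similitude $g$ such that $\delta(g)=1$ and such that $\lambda^{-1/2}g$ has the type $V(2a_1)\perp\cdots\perp V(2a_r)$ of $\calO$.

Since $T_\xi(\K)\neq\emptyset$, we have $\lambda q\simeq q$. By Witt's cancellation theorem, $\lambda=N(z)$ for some $z\in\L$.
It follows that $N\simeq[1,\lambda c^2]$ for some $c\in\K$. Indeed, if $\tr z\neq 0$, then $z/\tr z$ is a root of $X^2+X+\lambda/(\tr z)^2$ that generates $\L$, and we take $c:=1/\tr z$.
If $\tr z=0$, then $z\in\K$ and $\lambda=z^2$; writing $N=[1,b]\simeq[1,b^2]$, we take $c:=b/z$.

Apply Lemma \ref{block} to $a_1$ with this value of $c$, and to $a_2,\dots,a_r$ with $c=0$. This gives a similitude $g=g_1\perp\cdots\perp g_r$ of
$$(\calH^{a_1-1}\perp N)\perp\calH^{a_2}\perp\cdots\perp\calH^{a_r}\simeq q$$
that has the required type. Each $g_i$ is improper, since $\rk(\lambda^{-1/2}g_i-1)=2a_i-1$. As $r$ is even, $g$ is proper and $r\geq 2$.

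We now correct $\delta(g)$ in the last summand, which is hyperbolic. Split it into two totally singular subspaces.
For $b\in\K^\times$, let $\varphi_b$ be the proper similitude that acts by $b$ on the first one and trivially on the second one.
Then $\rho:=\varphi_\lambda^{-1}g_r$ is an improper isometry. Since $\K$ is infinite, $\rho$ is the product of an odd number of reflections, along vectors $v_1,\dots,v_k$ say.
Replacing $g_r$ by $\varphi_bg_r\varphi_b^{-1}$ does not change the type of $g$, and it multiplies $g$ on the right by
$$h:=g_r^{-1}\varphi_bg_r\varphi_b^{-1}=\rho^{-1}\cdot\varphi_b\rho\varphi_b^{-1}.$$
Modulo squares, $\sn(h)=\prod_i q(v_i)\,q(\varphi_bv_i)=b^k=b$. Taking $b$ in the class $\delta(g)$, we obtain a similitude that lifts to a point of $C(\K)$. This settles case (e).

\subsection{Trialitarian groups}

In case (f), we exhibit an equivariant family of elements of $\calO$.
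It lies in the Bruhat cell of the square of a Coxeter element, and its shape is suggested by the slices of \cite{St65}, \cite{Sev} and \cite{HL}.

Fix a $\Gamma$-stable pinning, with homomorphisms $\phi_i:\SL_2\to H_{\K_s}$. The group $\Gamma$ fixes $\phi_2$ and permutes $\phi_1,\phi_3,\phi_4$, whose images commute.
Let $S$ be the $\K$-torus of the products $t=\alpha_1^\vee(t_1)\alpha_3^\vee(t_3)\alpha_4^\vee(t_4)$ with $t_1t_3t_4=1$. Its $2$-torsion subgroup is $Z^\circ$.
Let $S^0$ be the open subset of $S$ on which $t_1,t_3,t_4$ are distinct. For $\{i,j,k\}=\{1,3,4\}$, set
$$\tau_i:=t_i^2,\quad d_i:=\tau_j+\tau_k,\quad e_i:=\frac{d_jd_k}{d_i},\quad a:=\sum_i\tau_i^{-1},\quad a':=\sum_i\tau_i.$$
Define $g:=g_1g_2:S^0\to H$ by
$$g_1(t):=\phi_2\begin{bmatrix}a&1\\1&0\end{bmatrix}\prod_{i}\phi_i\begin{bmatrix}e_i/t_i&t_i\\1/t_i&0\end{bmatrix},\qquad
g_2(t):=\phi_2\begin{bmatrix}a'&1\\1&0\end{bmatrix}\prod_{i}\phi_i\begin{bmatrix}d_i&1\\1&0\end{bmatrix}.$$
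These formulas are symmetric in the indices $1,3,4$, so $g$ is defined over $\K$.
Translation by a point $z$ of $Z^\circ$, with values in any $\K$-algebra, does not change the $\tau_i$, so $g(zt)=zg(t)$. We thus obtain a $\K$-morphism $S^0_\xi\to H_\xi$.

The class of $S_\xi$ in $H^1(\K,S)$ is killed by $2$, because $Z^\circ$ is. It is also killed by $3$, because $S$ is the norm one torus of a cubic algebra.
Hence $S_\xi\simeq S$, and $S^0_\xi$ has rational points. Case (f) now follows from the next lemma.

\begin{lemme}
For every $t\in S^0(\Kb)$, the element $g(t)$ is unipotent of type $V(4)\perp V(4)$.
\end{lemme}

\begin{proof}
The natural module $V$ has a basis $(v_1,\dots,v_8)$ in which the quadratic form is $\sum_{i\leq 4}x_ix_{9-i}$. The groups $\phi_i(\SL_2)$ act naturally on the following pairs, and fix the other basis vectors:
$$\phi_1:(v_1,v_2),(v_7,v_8);\qquad \phi_2:(v_2,v_3),(v_6,v_7);$$
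$$\phi_3:(v_3,v_4),(v_5,v_6);\qquad \phi_4:(v_3,v_5),(v_4,v_6).$$
Set $(\lambda,\mu,\nu):=(\tau_1,\tau_3,\tau_4)$, $d:=d_1$ and $f:=d_3d_4$. We will use the identities
$$\lambda\mu\nu=1,\quad a=\lambda d+\lambda^{-1},\quad a'=\lambda+d,\quad f=de_1=\lambda^2+a,$$
$$e_3e_4=d^2,\quad e_1e_4=d_3^2,\quad e_1e_3=d_4^2,\quad \mu^{-1}d_3e_3+\nu^{-1}d_4e_4=\lambda^2d^2.$$
The operators $g_2(t)$ and $t_1g_1(t)$ act as follows:
$$\begin{array}{c|l|l}
 & g_2(t) & t_1g_1(t)\\ \hline
v_1 & dv_1+a'v_2+v_3 & e_1v_1+av_2+v_3\\
v_2 & v_1 & \lambda v_1\\
v_3 & fv_2+d_4v_4+d_3v_5+a'v_6+v_7 & \lambda(d^2v_2+e_4v_4+e_3v_5+av_6+v_7)\\
v_4 & d_4v_2+v_5 & \nu^{-1}(e_4v_2+v_5)\\
v_5 & d_3v_2+v_4 & \mu^{-1}(e_3v_2+v_4)\\
v_6 & v_2 & v_2\\
v_7 & dv_6+v_8 & e_1v_6+v_8\\
v_8 & v_6 & \lambda v_6
\end{array}$$
Hence $P:=t_1g(t)$ is given by
\begin{align*}
Pv_1&=\lambda^{-1}v_1+\lambda^{-1}dv_2+dv_3+\lambda(e_4v_4+e_3v_5+av_6+v_7),\\
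Pv_2&=e_1v_1+av_2+v_3,\\
Pv_3&=\lambda fv_1+(\lambda^2d^2+a')v_2+\mu^{-1}d_3v_4+\nu^{-1}d_4v_5+e_1v_6+v_8,\\
Pv_4&=\lambda d_4v_1+\mu^{-1}(e_3v_2+v_4),\qquad Pv_5=\lambda d_3v_1+\nu^{-1}(e_4v_2+v_5),\\
Pv_6&=\lambda v_1,\qquad Pv_7=dv_2+\lambda v_6,\qquad Pv_8=v_2.
\end{align*}
In particular, $\tr P=\lambda^{-1}+a+\mu^{-1}+\nu^{-1}=0$. Iterating from $v_8$, we find
\begin{align*}
P^2v_8&=e_1v_1+av_2+v_3,\\
P^3v_8&=\lambda^2(v_3+d_3v_4+d_4v_5+fv_6)+\lambda e_1v_7+v_8,\\
P^4v_8&=\lambda^2v_8.
\end{align*}
Write $g$ for $g(t)$. Then $g^4v_8=v_8$. The polar form pairs $v_8$ with the coefficient of $v_1$, so for $0\leq i,j\leq 3$ the vectors $g^iv_8$ and $g^jv_8$ are non-orthogonal exactly when $|i-j|=2$.
These four vectors thus form a basis of a non-degenerate subspace $V'$, on which $g$ is unipotent with one Jordan block.

The Dickson invariant of $g$ is $0$ on $V$ and $1$ on $V'$, so it is $1$ on $V'^\perp$. Hence $g$ has a non-zero fixed vector in $V'^\perp$.
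Its characteristic polynomial on $V'^\perp$ has the form $x^4+c_1x^3+c_2x^2+c_1x+1$. Here $c_1=0$ because $\tr g=0$, and $c_2=0$ because $1$ is a root. So $g$ is unipotent.

Finally, modulo $v_1$ and $v_2$, the operator $P+t_1$ maps $v_2,v_4,v_5,v_6,v_7,v_8$ to
$$v_3,\quad(\mu^{-1}+t_1)v_4,\quad(\nu^{-1}+t_1)v_5,\quad t_1v_6,\quad\lambda v_6+t_1v_7,\quad t_1v_8.$$
These vectors are independent, because $t_3\neq t_4$. Hence $\rk(g-1)\geq 6$, and $g$ has only one Jordan block on $V'^\perp$.
\end{proof}

All the cases listed in Section \ref{distinguished} have been dealt with. This proves Proposition \ref{simple}, hence Proposition \ref{central} and Theorem \ref{main}.

\section{Inner forms and canonical forms}\label{consequences}

The field $\K$ is again arbitrary. Every reductive $\K$-group $G$ has a $z$-extension.
To get one, write $G=G_1/\mu$, where $G_1$ is the product of a torus with a simply connected group and $\mu$ is finite and central;
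then embed $\mu$ into a quasi-trivial torus $N$ and take $N\times^\mu G_1$.

\begin{proof}[Proof of Theorem \ref{inner}]
Implication (i) $\Rightarrow$ (ii) is trivial, and (iii) $\Rightarrow$ (i) follows from Theorem \ref{main} applied to $\widetilde G$.
Assume that $g\in C\cap G'(\K)$. The cocycle that defines $G'$ also twists $\widetilde G$ into an extension $\widetilde G'$ of $G'$ by the same quasi-trivial torus.
By Hilbert's Theorem 90, $g$ lifts to some $\tilde g\in\widetilde G'(\K)$.
The groups $\widetilde G$ and $\widetilde G'$ have the same $\K_s$-points, and $\Gamma$ acts in the same way on their classes.
So the class of $\tilde g$ is defined over $\K$ in $\widetilde G$, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Let $g'\in G'(\K)$. By Theorem \ref{inner}, its class contains some $g\in G(\K)$. The matrices $\rho'(g')$ and $\rho(g)$ are similar over $\Kb$, hence over $\K$.
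\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
By noetherian induction, it suffices to treat the classes that lie in a dense $G$-stable open subset of a given integral, $G$-stable, locally closed subscheme $X$ of $G$.
After shrinking $X$, we may view it as a geometrically integral variety over a finite extension of $\K$.
By Rosenlicht's theorem \cite{Ros1,Ros2}, we may shrink it again so that there is a separable quotient morphism $\pi:X\to Y$ whose geometric fibres are the classes.
Shrinking once more, we may assume that $\pi$ is smooth.

The generic fibre of $\pi$ is then a class of $G_{\K(Y)}$ that is defined over $\K(Y)$. By Theorem \ref{main}, it has a rational point.
After a last shrinking of $Y$, this point extends to a section $\sigma:Y\to X$, and we include the closed subvariety $\sigma(Y)$ of $X$ in $\Sigma$.
Let $C\subset X_\L$ be a class defined over $\L$. Its image $y$ in $Y$ is separable over $\L$ and Galois-invariant, so $y\in Y(\L)$.
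The only point of $C$ that lies in $\sigma(Y)$ is $\sigma(y)$, and it belongs to $G(\L)$.
\end{proof}

\end{document}
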